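\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ye}{Y_{\rm eq}}
\newcommand{\fe}{f_{\rm eq}}
\newcommand{\We}{W_{\rm eq}}

\begin{document}

\begin{center}
{\Large\bf Can the Fermions of Split Susy reach the PeV scale?\\[2mm]
Gravitino and Extradimensional LSP at any reheating temperature}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\vspace{3mm}
{\small\noindent\textbf{Abstract}\\[2mm]
When the Lightest SuperPartner (LSP) is the Gravitino, the Dark Matter abundance is known to limit the superpartner masses to a few tens of TeV, provided the reheating temperature exceeds those masses. We remove this condition and ask only that the Next-Lightest SuperPartner (NLSP) was once in equilibrium, with no later entropy production. Gauge coupling unification is not imposed. We derive a ceiling on the NLSP mass which scales as $M_P^{3/5}$ rather than $M_P^{1/2}$. It is 2.1 PeV for a reference Wino cross section and 1.4 PeV for a Higgsino one. We also construct solutions with the observed Dark Matter abundance at 1.2 PeV and 0.8 PeV. The ceiling is therefore optimal within a factor 1.7, and a thermal NLSP can be thirty times heavier than the known limit. For the hidden fermion of Extra Dimensional Susy breaking the conclusion is the opposite. A Higgsino NLSP, previously allowed up to about 20 TeV, must be lighter than 1.4 TeV unless the LSP is below 1 GeV. The results are analytic, and inverse decays are treated without assuming a thermal spectrum for the LSP.}
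\vspace{3mm}\hrule

\section{Introduction}

Split Susy \cite{AD,GR} gives up the hierarchy problem as a guide to the superpartner masses. The scalars can then be very heavy, and two arguments remain to keep the fermions light. One is gauge coupling unification. The other is the relic abundance of the LSP, which points to the TeV scale if the LSP is a Neutralino.

Senatore \cite{Sen} asked what survives of these arguments when the LSP belongs to a hidden sector. In that scenario an NLSP of mass $M$ freezes out and later decays to an LSP of mass $m$, so that \cite{FRT}
\begin{equation}
\Omega_{LSP}=\frac{m}{M}\,\Omega_{NLSP}.\label{sw}
\end{equation}
This relation does not limit $M$, because a heavier NLSP can be compensated by a lighter LSP. The upper limits of \cite{Sen} come instead from unification. Combined with nucleosynthesis, they leave only a Photino between 700 GeV and 5 TeV if the LSP is the Gravitino. They leave a generic NLSP between 1 and 20 TeV if the LSP is the fermion $\psi_X$ of Extra Dimensional Susy breaking.

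Hall, Ruderman and Volansky \cite{HRV} later found a purely cosmological limit for the Gravitino. A lighter Gravitino couples more strongly, and is overproduced by decays at $T\sim M$ (freeze-in \cite{CEH}). For a degenerate spectrum with a Wino-like cross section they obtain 38 TeV, which relaxes to $10^3$ TeV if the contribution (\ref{sw}) is absent. They assume a reheating temperature $T_R\gtrsim M$.

The scenario of \cite{Sen} needs much less than this, since an NLSP stays in equilibrium down to $T_f\sim M/20$. Between $T_f$ and $M$ freeze-in is exponentially suppressed, and the limit of \cite{HRV} does not apply. Production at low $T_R$ has been studied for TeV superpartners in \cite{MS}, and numerically for a scalar Dark Matter model in \cite{GLRR}. To our knowledge, the largest mass that a thermal NLSP can have has not been determined.

In this paper we determine it within a factor 1.7. A simple estimate shows what to expect. With annihilation cross section $\sigma\sim\alpha^2/M^2$ and entropy density $s$, freeze out leaves a yield of order $H/\sigma s$. Decays occurring at the same time add a yield of order $\Gamma/\sigma s$. For the Gravitino $\Gamma\sim M^5/m^2M_P^2$, so the mass density is smallest when $\Gamma\sim H$. Calling $\cE$ the Dark Matter mass per unit entropy, this suggests
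\[
M\lesssim\left(\alpha^4\cE^2M_P^3\right)^{1/5}.
\]
We will prove such an inequality, with its coefficient, and show that it is nearly saturated.

The same method applies to $\psi_X$. There eq.~(\ref{sw}) fails by a large factor, because the NLSP decays before it would freeze out. The importance of decays and inverse decays in this regime is known from conversion-driven freeze out and coscattering \cite{conv}. What we add is a bound valid for any momentum distribution of the LSP. For a Higgsino NLSP, it removes the region of \cite{Sen} above 1.4 TeV.

Section 2 explains why we leave unification aside. Section 3 sets up the kinetic equations, and section 4 derives lower bounds on the LSP abundance. Sections 5 and 6 apply them to the Gravitino and to $\psi_X$. Section 7 collects the conclusions.

\section{Gauge Coupling Unification}

The limits of \cite{Sen} are 5 TeV for unified gaugino masses and 18 TeV for anomaly mediated ones. More general spectra were studied in \cite{PRS}. There, exact unification and the proton lifetime limit the Wino to about 40 TeV when the Gluino is three times heavier.

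All these numbers assume negligible threshold corrections at the unification scale. We make no assumption about that scale, so our upper limits hold whether or not the couplings unify. On the other hand, the PeV solutions of section 5 would need sizable thresholds, or suppressed proton decay, to fit in a unified theory.

\section{Hidden sector LSP and Dark Matter Abundance}

We take the NLSP to be one electroweak multiplet with $g\le8$ states (6 for the Wino, 8 for the Higgsino). The other superpartners are assumed heavy enough to play no role at the temperatures of interest, and R-parity is conserved. The NLSP decays with width $\Gamma$ into the LSP, which has two relevant helicities, and a Standard Model boson of mass $m_B$.

We use the usual approximations: Boltzmann statistics, kinetic equilibrium for the NLSP, leading order in $1/x$ with $x=M/T$, two-body decays only, and constant $g_*=106.75$. Defining $h=(\pi^2g_*/90)^{1/2}=3.42$ and $M_P=2.435\times10^{18}$ GeV,
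\begin{equation}
s=4h^2T^3,\qquad H_r=\frac{hT^2}{M_P},\qquad n_{\rm eq}=s\Ye=g\left(\frac{MT}{2\pi}\right)^{3/2}e^{-x},
\end{equation}
where $H_r$ is the expansion rate due to the radiation alone.

Let $Y$ be the NLSP yield and $z=Y/\Ye$. Let $\sigma$ stand for the thermal average $\langle\sigma v\rangle$, including coannihilations \cite{GS}, and put $a=\sigma s$. The LSP has a distribution $f(p)$ and a yield $Z=\int f$, where $\int$ denotes $(2/s)\int d^3p/(2\pi)^3$. At fixed comoving momentum,
\begin{equation}
\dot Y=-a\,(Y^2-\Ye^2)-\int r\,(z\fe-f),\qquad \dot f=r\,(z\fe-f).\label{kin}
\end{equation}
Here $r(p)$ is the rate at which an LSP is reabsorbed by an inverse decay. Detailed balance gives $\int r\fe=\Gamma\Ye$. All our bounds are statements about the solutions of (\ref{kin}).

To find $r$, define $\Sigma=M^2-m^2-m_B^2$ and $\lambda=\Sigma^2-4m^2m_B^2$. An LSP of energy $p_0$ can form an NLSP with bosons of energy between $k_-$ and $k_+$, where $k_\pm=(p_0\Sigma\pm p\sqrt\lambda)/2m^2$. Integrating over this range and expressing the squared amplitude through $\Gamma$,
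\begin{equation}
r(p)=\frac g2\,\frac{\Gamma M^3T}{\sqrt\lambda\,p_0\,p}\left(e^{-k_-/T}-e^{-k_+/T}\right).\label{rate}
\end{equation}
The massless limit of this rate was used in \cite{MS}.

We need a bound on $r$ that does not depend on $p$. From
\[
k_+^2-k_-^2=\frac{p_0p\,\Sigma\sqrt\lambda}{m^4},\qquad
k_+k_-=\frac{\lambda+4m_B^2p_0^2}{4m^2}\ge\frac{\lambda}{4m^2},
\]
we get $k_-^{-2}-k_+^{-2}\le16\,p_0p\,\Sigma/\lambda^{3/2}$. By Cauchy's mean value theorem, for some $k$ between $k_-$ and $k_+$,
\[
\frac{e^{-k_-/T}-e^{-k_+/T}}{k_-^{-2}-k_+^{-2}}=\frac{k^3e^{-k/T}}{2T}\le\frac{27\,T^2}{2e^3}.
\]
Substituting in (\ref{rate}),
\begin{equation}
r(p)\le\epsilon\,\Gamma,\qquad \epsilon=\frac{108\,g}{e^3}\,\frac{M^3T^3\,\Sigma}{\lambda^2}.\label{eps}
\end{equation}
The quantity $\epsilon$ grows with $m$ and with $m_B$, so with several channels we may use the heaviest boson. For negligible $m$ and $m_B$ we have $\epsilon\le5.4\,g/x^3$.

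\section{Cosmological Constraints}

The final yield $Z_\infty$ must not exceed the Dark Matter density $\Omega h^2=0.120$ \cite{Planck}:
\begin{equation}
mZ_\infty\le\cE=0.437\ {\rm eV}.\label{DM}
\end{equation}
This is the only observation we use. Nucleosynthesis and free streaming constrain long-lived NLSPs \cite{late}, and set the lower end of the Gravitino window, which we do not revisit.

To state our assumptions, introduce a reference cross section $\sigma_f=4\pi\alpha^2/M^2$. Its freeze out point $x_f=M/T_f$ is defined by $\sigma_fn_{\rm eq}=x_fH_r$, that is
\begin{equation}
\sqrt{x_f}\,e^{x_f}=0.233\,g\,\alpha^2M_P/M.\label{xf}
\end{equation}
\begin{itemize}
\item[(A)] \emph{Thermal NLSP.} At some time $Y\ge\Ye$. At that time or later there is a temperature $T_0$, with $T_f\le T_0\le M/8$, at which $\sigma n_{\rm eq}\ge\Gamma$.
\item[(B)] \emph{History.} From the first of these times on, entropy is conserved and $H\ge H_r$.
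\item[(C)] \emph{Annihilation.} For $T_f\le T\le T_0$ we have $\sigma\le\sigma_f$. For $T<T_f$ we have $\sigma\le\sigma_f(T_f/T)^3$, and $\int_0^{T_f}\sigma\,dT\le\kappa\,\sigma_fT_f$ for some $\kappa\ge1$.
\end{itemize}
Assumption (A) says that annihilations once outran both the expansion and the decay. The second condition is needed because fast decays can prevent equilibrium, as observed in \cite{GLRR}. Assumption (B) allows any additional decoupled energy density. In (C), a constant cross section has $\kappa=1$ and one growing as $1/v$ has $\kappa=2$.

The total yield $N=Y+Z$ obeys
\begin{equation}
\dot N=-a(Y^2-\Ye^2)\ge-a(N^2-\Ye^2).
\end{equation}
Since $\Ye$ decreases, $N\ge\Ye$ remains true once it holds. We may therefore restart the evolution, with $t=0$, at any temperature $T_*$ between $T_f$ and $T_0$. Write $Y_*=\Ye(T_*)$, $a_*=\sigma_fs(T_*)$, $H_*=H_r(T_*)$ and $\epsilon_*=\epsilon(T_*)$. Using $dt=-dT/HT$, assumptions (B) and (C) give, for the later evolution,
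\begin{equation}
a\le a_*,\qquad u\equiv\int a\,dt\le\frac{\kappa a_*}{H_*},\qquad w\equiv\int\epsilon\Gamma\,dt\le\frac{\epsilon_*\Gamma}{H_*}.\label{uw}
\end{equation}

By (\ref{kin}) and (\ref{eps}), the true $\dot N$ and $\dot Z$ are at least as large as the right-hand sides of
\begin{equation}
\dot N=-a\,(N-Z)_+^2,\qquad \dot Z=\Gamma\,(N-Z)-\epsilon\Gamma Z,\label{comp}
\end{equation}
where $(\cdot)_+$ is the positive part. In (\ref{comp}), $\dot N$ increases with $Z$ and $\dot Z$ increases with $N$. For such a system, Kamke's comparison theorem \cite{Kamke} states that a pair of functions obeying the differential inequalities, and starting above a solution, stays above it. The true $(N,Z)$ thus lies above the solution of (\ref{comp}) that starts from $(Y_*,0)$. All NLSPs eventually decay, so $Z_\infty=N_\infty$. We extract three bounds from that solution.

First, $\dot N\ge-aN^2$ gives the familiar freeze out estimate
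\begin{equation}
1/Z_\infty\le1/Y_*+u.\label{b1}
\end{equation}

Second, $Y=N-Z$ obeys $\dot Y\ge-aY^2-\Gamma Y$. Integrating,
\[
Y\ge\frac{e^{-\Gamma t}}{1/Y_*+\int_0^ta\,e^{-\Gamma t'}dt'}.
\]
With $y=1-e^{-\Gamma t}$, the integral in the denominator is at most $\min(a_*y/\Gamma,\,u)$. The equation for $Z$ gives $Z_\infty\ge e^{-w}\int\Gamma Y\,dt$, and so
\begin{equation}
Z_\infty\ge e^{-w}\int_0^1\frac{dy}{1/Y_*+\min(a_*y/\Gamma,\,u)}.\label{b2}
\end{equation}

Third, consider the fraction $\rho=Y/N$. In (\ref{comp}) we have $\dot N\le0$, so $\dot\rho\le-\Gamma(\rho-\epsilon_*)$ and $\rho\le\epsilon_*+e^{-\Gamma t}$. Since $d(1/N)/dt=a\rho^2$, Minkowski's inequality gives
\begin{equation}
\frac1{Z_\infty}\le\frac1{Y_*}+\left(\epsilon_*\sqrt u+\sqrt{\frac{a_*}{2\Gamma}}\right)^2.\label{b3}
\end{equation}
This bound remains useful when the LSP is reabsorbed many times.

\section{Gravitino LSP}

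For $M\gg m,m_B$ the width into the Gravitino is \cite{AKKMM}
\begin{equation}
\Gamma=\frac{c\,M^5}{48\pi\,m^2M_P^2},\label{width}
\end{equation}
with $c=1$ for a gaugino and $c=1/2$ for a Higgsino. This limit is accurate where we need it: for $M\gtrsim1$ PeV and $\alpha\le0.03$, eqs.~(\ref{DM}) and (\ref{b1}) already force $m\lesssim10\,\kappa$ GeV.

We label by $f$ the starred quantities evaluated at $T_f$. They satisfy
\[
Y_f=\frac{x_fH_f}{a_f},\qquad H_f=\frac{hM^2}{x_f^2M_P},\qquad \frac{a_f}{H_f}=\frac{16\pi h\,\alpha^2M_P}{x_fM}.
\]
Define $\gamma=\Gamma/H_f$ and $B=Z_\infty a_f/(H_f\sqrt\gamma)$. Eliminating $m$ with (\ref{width}),
\begin{equation}
mZ_\infty=\frac{\sqrt c\;x_f^2\,M^{5/2}}{C\,\alpha^2M_P^{3/2}}\;B,\qquad C=16\pi h\sqrt{48\pi h}=3907.\label{mZ}
\end{equation}
The Gravitino mass now enters only through $B$. It remains to bound $B$ from below for every $\gamma$.

\subsection{NLSP decaying after freeze out}

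Let $\gamma\le x_f$ and take $T_*=T_f$. Then $w\le5.4\,g/x_f^2$. With $G=\kappa\gamma$ and $X=\kappa x_f$, eq.~(\ref{b2}) becomes
\begin{equation}
B\ge\frac{e^{-w}}{\sqrt\kappa}\,I,\qquad I=\sqrt G\int_0^1\frac{dy}{G/X+\min(y,G)}.
\end{equation}
Put $L=\ln(1+X)$ and $P=X/(1+X)$. For $G\le1$,
\[
I=\sqrt G\,(L-P)+\frac{P}{\sqrt G}\ge2\sqrt{P(L-P)}.
\]
For $1\le G\le X$ we have $I=\sqrt G\,\ln(1+X/G)$. The logarithm of this expression is concave in $\ln G$, as follows from $\ln(1+q)\le q$. Its minimum is therefore at an end point, where $I$ equals $L\ge2\sqrt{P(L-P)}$ or $\sqrt X\ln2$.

Both lower bounds increase with $X$, and $X\ge x_f$. We obtain
\begin{equation}
B\ge\frac{\varphi(x_f)}{\sqrt\kappa},\qquad
\varphi(x)=e^{-5.4g/x^2}\min\left\{2\sqrt{P(L-P)},\ \sqrt x\,\ln2\right\}_{X=x}.\label{phi}
\end{equation}
For $x=20$ and $g=6$, $\varphi=2.6$. This holds for every history allowed by (B).

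\subsection{NLSP decaying before freeze out}

Let $\gamma>x_f$. By (A) there is a temperature $T_*$ in $(T_f,T_0]$ at which $\sigma_fn_{\rm eq}=\Gamma$, that is $a_*Y_*=\Gamma$. Then (\ref{b2}) gives $Z_\infty\ge e^{-w}Y_*\ln2$, but $w$ can now be large. We show that in the standard history, $H=H_r$, the factor $e^{-w}$ can be removed.

The Gravitino is effectively massless, so $\fe$ is constant at fixed comoving momentum. Consider
\begin{equation}
S=\int\min(f,\fe)-(\Ye-Y)_+\ \le\ Z.
\end{equation}
When $Y<\Ye$, eq.~(\ref{kin}) gives
\[
\dot S=|\dot Y_{\rm eq}|+a(\Ye^2-Y^2)+\int_{f\ge\fe}r\,(f-z\fe)\ \ge\ |\dot Y_{\rm eq}|.
\]
When $Y\ge\Ye$, it gives
\[
\dot S=\int_{f<\fe}r\,(z\fe-f)\ \ge\int r\,[\fe-\min(f,\fe)]\ \ge\ \Gamma\,(\Ye-\epsilon S)_+.
\]
So $S$ never decreases, and by (A) it is non-negative at $T_*$.

Below $T_*$ we have $|\dot Y_{\rm eq}|\le xH_r\Ye\le\Gamma\Ye$. In both cases, therefore,
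\[
\dot S\ge|\dot Y_{\rm eq}|\left(1-\epsilon_*S_\infty/\Ye\right).
\]
Integrating while $\Ye$ falls from $Y_*$ to $e^{-2}Y_*$, we find $S_\infty\ge(1-e^{-2})Y_*-2\epsilon_*S_\infty$. Since $x_*\ge8$ and $g\le8$, we have $\epsilon_*<0.085$, and
\begin{equation}
Z_\infty\ge S_\infty\ge\frac{1-e^{-2}}{1+2\epsilon_*}\,Y_*>Y_*\ln2.
\end{equation}

At fixed $M$ we have $\Gamma\propto x_*^{-3/2}e^{-x_*}$, so $Y_*/\sqrt\Gamma\propto x_*^{9/4}e^{-x_*/2}$. This decreases with $x_*$, and is smallest at $x_*=x_f$, where $\gamma=x_f$. Hence $B\ge\sqrt{x_f}\ln2$, and (\ref{phi}) holds again.

\subsection{Wino and Higgsino NLSP}

Combining (\ref{DM}), (\ref{mZ}) and (\ref{phi}), we conclude that
\begin{equation}
\boxed{\,M^{5/2}\,x_f^2\,\varphi(x_f)\le3907\;\alpha^2\sqrt{\kappa/c}\;\,\cE\,M_P^{3/2}\,}\label{main}
\end{equation}
or, numerically,
\begin{equation}
M\le2.0\ {\rm PeV}\left(\frac{\alpha}{0.03}\right)^{4/5}\left(\frac\kappa c\right)^{1/5}\left(\frac{20}{x_f}\right)^{4/5}\left(\frac{2.6}{\varphi}\right)^{2/5}.\label{num}
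\end{equation}
The left side of (\ref{main}) increases with $M$, since $x_f$ varies only logarithmically, so this is a true ceiling.

Neither the Gravitino mass nor the reheating temperature appears in it. With inverse decays included, we have proved it for every $\Gamma$ in the standard history, and for every history if $\Gamma\le x_fH_f$. When both the expansion and the decay are faster, our derivation gives it only if reabsorption is neglected.

For the Wino we take $\alpha=0.03$, the value used in \cite{HRV}. For the Higgsino we take $\alpha=0.014$, which follows from the tree-level cross section of \cite{ADG}. With $\kappa=1$, solving (\ref{xf}) and (\ref{main}) together gives
\begin{align}
\text{Wino:}&\quad M<2.1\ {\rm PeV}\qquad(x_f=19.7,\ \varphi=2.59),\\
\text{Higgsino:}&\quad M<1.4\ {\rm PeV}\qquad(x_f=18.9,\ \varphi=2.46).
\end{align}
Running couplings, Sommerfeld enhancement and bound states change $\alpha$ and $\kappa$, and (\ref{num}) shows their effect. The dependence on late annihilation is weak: $\kappa=10$ raises the ceiling by a factor 1.6.

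We can also replace the cross section by its $s$-wave unitarity limit \cite{GK}, $\sigma\le4\sqrt{\pi x}/M^2$. This corresponds to $\alpha^2=\sqrt{x_f/\pi}$ and $\kappa=2$. For $c\ge1/2$ and $2\le g\le8$ it gives $M<60$ PeV.

\subsection{Solutions close to the ceiling}

We now show that such masses can be reached. Take $H=H_r$ and $\sigma=\sigma_f$. Let the thermal history begin at $x_R=M/T_R=x_f-\delta\ge8$, with $\delta\ge0$, $Y=\Ye$ and $Z=0$. We assume $18\le x_f\le24$.

This time we need an upper bound on $Z_\infty$. By the comparison theorem, dropping reabsorption can only increase it. Decays then only reduce $Y$, so $W=Y/Y_f$ obeys
\begin{equation}
\frac{dW}{dx}\le-\frac{x_f^2}{x^2}\left(W^2-\We^2\right),\qquad \We=\left(\frac x{x_f}\right)^{3/2}e^{x_f-x}.\label{W}
\end{equation}
We measure yields in units of $H_f/a_f$. In these units $Y=x_fW$, and decays produce $dZ=\gamma\,(x/x_f)\,W\,dx$.

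For $x\le x_f$, the function $\We+1/2$ is a supersolution of (\ref{W}). Indeed its derivative exceeds $-\We$, while the right-hand side evaluated on it is below $-\We$. This period therefore contributes at most $\gamma\,(e^\delta-1+\delta/2)$ to $Z$, and ends with $W\le3/2$.

For $x\ge x_f$, put $\xi=x/x_f$ and $\theta=x_f(1-1/\xi)$. Then $W\le1/v$, where
\[
\frac{dv}{d\theta}=1-\We^2v^2,\qquad v(0)=\frac23.
\]
We have $\ln\We\le-(x_f-3/2)(\xi-1)\le-0.9\,\theta$, and $2/3\le v\le2/3+\theta$. Hence
\[
v\ge\frac23+\theta-\int_0^\infty\left(\frac23+\theta'\right)^2e^{-1.8\theta'}d\theta'\ge\theta-0.34.
\]
It follows that
\[
x_fW\le\min\left\{36,\ \frac{\xi}{(0.98\,\xi-1)_+}\right\}.
\]
The two entries cross at $\xi=1.050$. Multiplying by $\gamma\xi$ and integrating from $\xi=1$ to $2$ gives $\gamma\,(1.85+6.18)<8.1\,\gamma$.

At $\xi=2$ the remaining NLSP yield is at most $2/0.96$. Afterwards $N$ can grow only by $\int a\Ye^2dt\le x_fe^{-0.9x_f}/1.8<10^{-5}$. Adding everything,
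\begin{equation}
\frac{a_f}{H_f}Z_\infty\le2.09+\gamma J,\qquad J=7.1+e^\delta+\frac\delta2.
\end{equation}

Choosing the Gravitino mass so that $\gamma=2.09/J$ gives $B\le2.9\sqrt J$. By (\ref{mZ}), the abundance then does not exceed the observed one whenever
\begin{equation}
2.9\sqrt J\;x_f^2\,M^{5/2}\le3907\;\alpha^2c^{-1/2}\,\cE\,M_P^{3/2}.\label{reach}
\end{equation}
If we now increase $m$, eq.~(\ref{b1}) shows that $mZ_\infty$ eventually exceeds $\cE$. By continuity, some Gravitino mass gives exactly the observed abundance. Assumption (A) holds throughout, since $\gamma<1$.

For the Wino, (\ref{reach}) guarantees the following masses, rounded down:
\begin{center}
\begin{tabular}{c|cccc}
$\delta$&0&2&5&10\\\hline
$M/T_R$&20.1&18.3&15.7&11.7\\
$M$ (PeV)&1.24&1.09&0.67&0.24
\end{tabular}
\end{center}
For the Higgsino, $\delta=0$ gives 0.8 PeV. In both cases the ceiling is reached within a factor 1.7. The first Wino entry is more than thirty times the 38 TeV of \cite{HRV}.

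For the entries in the table, (\ref{width}) and (\ref{b1}) place the Gravitino between 1.5 and 35 GeV, and the NLSP lifetime below $10^{-9}$ sec. Nucleosynthesis is untouched, and the Gravitinos are cold.

These solutions require that the bath was never much hotter than $T_R$, as in the reheating histories of \cite{CCL}. A long matter dominated stage with a higher maximum temperature would add Gravitinos \cite{MS}. It would lower the attainable mass at the same $T_R$, and would not affect (\ref{main}).

\section{Extradimensional LSP}

In the Extra Dimensional model of \cite{AD}, the hidden fermion $\psi_X$ has a mass of the same order as the gauginos and Higgsinos. For a Higgsino NLSP, ref.~\cite{Sen} finds a lifetime of about $10^{-14}\,({\rm TeV}/M)$ sec, that is $\Gamma\simeq7\times10^{-14}M$. It then applies (\ref{sw}), which selects the band $mM\simeq1.3\ {\rm TeV}^2$. For $M\le20$ TeV this band has $m\gtrsim60$ GeV.

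Along the whole band, however, this width gives $\Gamma/H_f\gtrsim10^3$. The Higgsinos turn into $\psi_X$ before they have finished annihilating, so we must use (\ref{b3}) instead of (\ref{sw}).

We take $g=8$, a constant cross section with $\alpha=0.014$, and $m_B\le125$ GeV. For $m\le0.75M$, phase space reduces the width of \cite{Sen} by less than a factor 2. In that range we assume only
\begin{equation}
\Gamma\ge2\times10^{-14}M.\label{Gmin}
\end{equation}

Suppose that $M\ge1.4$ TeV. Eq.~(\ref{b1}), applied at $T_f$, gives
\begin{equation}
\frac mM\le\frac{16\pi h\,\alpha^2\,\cE M_P}{M^2}\,\frac{1+1/x_f}{x_f}.
\end{equation}
At 1.4 TeV we have $x_f=25.6$ and the right side is 0.745. It decreases with $M$, so $m<0.75M$ and (\ref{Gmin}) applies.

At $x=21$ the annihilation rate is $\sigma n_{\rm eq}=1.0\times10^{-14}M$, which is less than $\Gamma$. By (A), $T_0$ lies above this temperature. We restart at $x_*=21$; for constant $\sigma$, eq.~(\ref{uw}) holds at any $T_*\le T_0$. There
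\begin{equation}
\frac1{Y_*}<1.3\times10^9,\qquad \frac{a_*}{2\Gamma}<3.2\times10^8,\qquad u<2.8\times10^{12}.
\end{equation}

For $m\le0.75M$ we have $M^6\Sigma/\lambda^2<15.6$, so (\ref{eps}) gives $\epsilon_*<0.073$. Then (\ref{b3}) gives $1/Z_\infty<2.1\times10^{10}$, and (\ref{DM}) requires $m<10$ GeV.

For such a light LSP, (\ref{eps}) improves to $\epsilon_*<0.0048$. Using (\ref{b3}) again, $1/Z_\infty<2.0\times10^9$, and so $m<0.9$ GeV. We conclude that a thermal Higgsino NLSP must satisfy
\begin{equation}
\boxed{\,M<1.4\ {\rm TeV}\qquad\text{or}\qquad m<0.9\ {\rm GeV}\,}\label{extra}
\end{equation}
for every history allowed by (B).

Above 1.4 TeV, the band of \cite{Sen} exceeds the allowed LSP mass by more than a factor 60. The second option in (\ref{extra}) needs $m/M<10^{-3}$, a hierarchy that the model does not naturally provide.

\section{Conclusions}

We have asked how heavy a thermal NLSP can be when the LSP lives in a hidden sector, using the Dark Matter abundance alone. The answer depends on how the coupling of the LSP is tied to its mass.

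\subsection{Gravitino LSP}

A heavy Gravitino inherits too much mass from freeze out, and a light one is produced too efficiently while freeze out is taking place. The second effect cannot be removed by lowering the reheating temperature, as long as the NLSP reaches equilibrium. This leads to the ceiling (\ref{main}).

For the reference cross sections, the largest possible mass lies between 1.2 and 2.1 PeV for a Wino, and between 0.8 and 1.4 PeV for a Higgsino. The stronger limit of \cite{HRV} continues to apply when $T_R\gtrsim M$, but it does not follow from thermal equilibrium alone.

Our bound does not cover an NLSP that never satisfies (A), late entropy production, or R-parity violation. We have not treated a Gluino NLSP. The combination of a faster expansion with $\Gamma>x_fH_f$ is covered only when reabsorption is negligible.

\subsection{Extradimensional LSP}

Here the short lifetime that avoids the nucleosynthesis bounds also spoils the usual relation between the two abundances. Unless $\psi_X$ is lighter than a GeV, the limit on a Higgsino NLSP falls from about 20 TeV to 1.4 TeV. In this case the Dark Matter does keep the lightest fermionic superpartner of the Standard Model near the TeV scale, with no help from unification.

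\end{document}
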